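\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\rhob}{\bar{\rho}_{E,p}}
\newcommand{\Cns}{C_{\mathrm{ns}}}
\newcommand{\Nns}{N_{\mathrm{ns}}}

\title[Galois images in the normaliser of a non-split Cartan]{Galois images in the normaliser of a non-split Cartan: a short proof of the theorem of Le Fourn and Lemos}
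\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication whose mod $p$ Galois representation is not surjective. Le Fourn and Lemos proved that the image is the full normaliser of a non-split Cartan subgroup if $p>1.4\times 10^7$, and also if $p\geq 19$, $p\neq 37$ and $j(E)\notin\Z$. Furio and Lombardo extended this to all $p\geq 19$ other than $37$. We give a short proof of the extended statement by studying one product of values of $p^{12}\Delta(p\tau)/\Delta(\tau)$. The proof replaces the formal immersion argument by a congruence, and uses neither isogeny estimates nor a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E$ be an elliptic curve over $\Q$ and $p$ a prime. Write $\Qb$ for the algebraic closure of $\Q$ in $\CC$. The action of $G_\Q:=\Gal(\Qb/\Q)$ on the $p$-torsion of $E$ defines a representation
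\[
\rhob:G_\Q\rightarrow \GL(E[p]).
\]
Serre~\cite{ser72} proved that, for a given $E$ without complex multiplication, $\rhob$ is surjective for all large $p$, and asked whether ``large'' can be made independent of $E$. Work of Serre, Mazur, Bilu, Parent and Rebolledo leaves only one kind of maximal subgroup to consider. Put
\[
\Sigma:=\{2,3,5,7,11,13,17,37\}.
\]

\begin{thm}[\cite{maz78,ser81,bp,bpr}]\label{soa}
If $E/\Q$ has no complex multiplication and $p\notin\Sigma$, then either $\rhob$ is surjective or its image lies in the normaliser of a non-split Cartan subgroup.
\end{thm}

Starting from this result, as the earlier proofs do, we give a new proof of the following.

\begin{thm}\label{main}
If $E/\Q$ has no complex multiplication and $p\notin\Sigma$, then either $\rhob$ is surjective or its image is \emph{equal} to the normaliser of a non-split Cartan subgroup.
\end{thm}

Under the extra assumption that $p>1.4\times10^7$ or $j(E)\notin\Z$, this is the main theorem of Le Fourn and Lemos~\cite[Theorem 1.2]{lfl}. They work on the modular curve attached to a subgroup of index $3$ of the normaliser. For $j(E)\notin \Z$, they construct a rank zero quotient of its jacobian and prove a formal immersion property at each cusp. For $j(E)\in\Z$, they bound $j(E)$ from above using Siegel units, and from below using the isogeny estimates of Gaudron and R\'emond~\cite{gr}, which come from transcendence theory. Furio and Lombardo~\cite{fl} removed the extra assumption. They rely on~\cite{lfl} for the integrality of $j(E)$, sharpen both bounds, and finish by machine computation. (According to~\cite[footnote 1]{bmv}, Alp\"oge and a collaborator have announced a positive answer to Serre's question, which does not give the bound $37$. We have not seen that work.)

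Apart from Theorem~\ref{soa}, the proof below uses one deep result: the Eisenstein quotient of $J_0(p)$ has finitely many rational points~\cite{maz77}. This is already an ingredient of Theorem~\ref{soa} and of~\cite{lfl}. The only modular curve we need is $X_0(p)$, and no result of \cite{lfl}, \cite{fl} or \cite{zyw} is assumed.

As in \cite{lfl,fl}, the theorem answers a question of Najman~\cite{naj}. Let $I(n)$ be the set of primes $p$ such that some $E/\Q$ without complex multiplication acquires a $p$-isogeny over a number field of degree at most $n$. By~\cite{maz78}, $I(1)=\Sigma$.

\begin{corol}[\cite{fl}]
For every $n\geq1$, we have $I(n)=\Sigma\cup\{p\text{ prime}:p\leq n-1\}$.
\end{corol}

Indeed, both groups in Theorem~\ref{main} act transitively on the $p+1$ lines of $E[p]$.

\subsection{Outline of the proof of Theorem \ref{main}}

A curve with $j$-invariant $0$ has complex multiplication. By Theorem~\ref{soa}, it is therefore enough to derive a contradiction from the following hypothesis, which is in force for the rest of the paper.

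\begin{quote}
(H) We have $p=11$ or $p\geq 17$, the elliptic curve $E/\Q$ has $j(E)\neq0$, and the image of $\rhob$ is a proper subgroup of the normaliser of a non-split Cartan subgroup.
\end{quote}

Fix an embedding $\Qb\subset\Qb_p$, and normalise the valuation $v_p$ of $\Qb_p$ by $v_p(p)=1$. We use the assumption on the image only through the next proposition.

\begin{prop}\label{local}
Under \textup{(H)}, the following statements hold.

(1) Every prime $\ell$ dividing the denominator of $j(E)$ satisfies $\ell\equiv\pm1\pmod p$.

(2) The curve $E$ has potentially good supersingular reduction at $p$. On a Weierstrass model with good reduction, the parameter $z=-x/y$ has valuation $1/(p^2-1)$ at every point of order $p$.

(3) The number $d:=(p+1)/3$ is an integer. There is a $G_\Q$-stable set $S$ of $d$ lines of $E[p]$ which contains every line stable under complex conjugation.

(4) We have $v_p(j(E))\geq4$.
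\end{prop}

\begin{rem}
These facts are essentially known. Part (1) is due to Lemos~\cite[Proposition 2.2]{lem}, part (3) follows from a result of Zywina~\cite[Proposition 1.13]{zyw}, and parts (2) and (4) come from the study of the canonical subgroup by Furio and Lombardo~\cite[Section 3]{fl}. Appendix~\ref{app} proves all four, using the Tate curve and one Newton polygon.
\end{rem}

Let $u$ be the function $p^{12}\Delta(p\tau)/\Delta(\tau)$ on $X_0(p)$. The proof is a study of the rational number
\begin{equation}\label{defU}
U:=\prod_{C\in S}u(E,C).
\end{equation}
Section~\ref{unit} shows that $v_p(U)=4$. If $j(E)\notin\Z$, the points $(E,C)$ reduce to cusps modulo some prime, and we deduce in Sections~\ref{descent} and~\ref{nonint} that $v_p(U)\equiv0$ or $12\pmod{p-1}$. This forces $p-1\mid 8$.

If $j(E)\in\Z$, then $U$ is a non-zero integer, and Section~\ref{runge} uses this to bound $j(E)$. This is Runge's method, in the spirit of Bilu and Parent~\cite{bp}. Two observations make the estimate short and sharp. The line at which $u$ is very small is real, so it belongs to $S$. All the other factors are controlled by the boundedness of $(\operatorname{Im}\tau)^6|\Delta(\tau)|$. The outcome is $|j(E)|<p^4$, which contradicts Proposition~\ref{local}~(4) directly.

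\section{A modular unit on $X_0(p)$}\label{unit}

For $\tau$ in the upper half-plane $\Hcal$, put $q=e^{2\pi i\tau}$ and $\Delta(\tau)=q\prod_{n\geq1}(1-q^n)^{24}$. We associate with $\tau$ the point $(\CC/(\Z+\tau\Z),\langle1/p\rangle)$ of $X_0(p)$. The curve $X_0(p)$ has two cusps $c_\infty$ and $c_0$. They are rational, and are exchanged by the Atkin--Lehner involution $w:\tau\mapsto-1/(p\tau)$. The classical function
\[
u(\tau):=p^{12}\frac{\Delta(p\tau)}{\Delta(\tau)}=p^{12}q^{p-1}+\cdots
\]
belongs to $\Q(X_0(p))$ and satisfies
\begin{equation}\label{divu}
\dv(u)=(p-1)(c_\infty-c_0),\qquad u\circ w=p^{12}/u.
\end{equation}
In particular, since $S$ is Galois stable, the number $U$ of \eqref{defU} lies in $\Q^\times$.

Viewing $\Delta$ as a function of lattices, we have $u(\CC/\Lambda,\Lambda'/\Lambda)=\Delta(\Lambda')/\Delta(\Lambda)$ whenever $\Lambda'$ contains $\Lambda$ with index $p$. In terms of discriminants, this reads
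\begin{equation}\label{moduli}
u(E,C)=\frac{\Delta(E/C,\omega')}{\Delta(E,\phi^*\omega')},
\end{equation}
where $\phi:E\rightarrow E/C$ is the quotient map and $\omega'$ is any non-zero invariant differential on $E/C$.

\begin{lem}\label{integral}
If $j(E)\in\Z$, then $U\in\Z$.
\end{lem}
\begin{proof}
We recall why $u$ is integral over $\Z[j]$. The values of $u$ above $j(\tau)$ are $u(\tau)$ and $\Delta((\tau+k)/p)/\Delta(\tau)$ for $0\leq k<p$. Their elementary symmetric functions are holomorphic on $\Hcal$, invariant under $\SL_2(\Z)$, and have expansions in $\Z[\zeta_p]((q))$, so they lie in $\Z[\zeta_p][j]$. Hence every factor of $U$ is an algebraic integer.
\end{proof}

\begin{lem}\label{val}
We have $v_p(U)=4$.
\end{lem}
\begin{proof}
Let $C$ be a line of $E[p]$. Choose a finite extension $L/\Q_p$ over which $E[p]$ is rational and $E$, hence $E/C$, has good reduction. Take Weierstrass models of both curves with unit discriminant, and let $\omega$ and $\omega'$ be their standard differentials. On formal groups, $\phi$ is given by a series $\phi(z)=\lambda z+\cdots\in\Ocal_L[[z]]$, and $\phi^*\omega'=\lambda\omega$. As $\Delta(E,\lambda\omega)=\lambda^{-12}\Delta(E,\omega)$, formula \eqref{moduli} gives $v_p(u(E,C))=12v_p(\lambda)$.

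The series $\phi(z)$ is non-zero modulo the maximal ideal, because $[p](z)$ is. The reduction being supersingular, $C$ lies in the formal group. So the zeros of $\phi(z)$ in the open unit disc are the $z(P)$ with $P\in C$, and they are simple. By Weierstrass preparation, $\phi(z)$ is $\prod_{P\in C}(z-z(P))$ times a unit of $\Ocal_L[[z]]$. Proposition~\ref{local}~(2) now gives
\[
v_p(\lambda)=\frac{p-1}{p^2-1}=\frac1{p+1},
\]
and so $v_p(U)=12d/(p+1)=4$.
\end{proof}

\section{Eisenstein descent on the jacobian of $X_0(p)$}\label{descent}

Let $J$ be the jacobian of $X_0(p)$. Any $\Q$-rational divisor on $X_0(p)$ can be written as $D+ac_\infty+bc_0$, where $D=\sum n_P P$ is supported away from the cusps. Put $u(D):=\prod u(P)^{n_P}\in\Q^\times$ and
\begin{equation}\label{defdelta}
\delta(D+ac_\infty+bc_0):=v_p(u(D))+12a\ \in\ \Z/(p-1)\Z.
\end{equation}
Our aim in this section is the following statement, in which $E$ plays no role.

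\begin{prop}\label{kernel}
Formula \eqref{defdelta} induces a homomorphism $\delta:J(\Q)\rightarrow\Z/(p-1)\Z$. For every prime $\ell\nmid2p$, it vanishes on the kernel of the reduction map $J(\Q)\rightarrow J(\F_\ell)$.
\end{prop}

\begin{rem}
The map $\delta$ is the $p$-adic valuation of the descent map that Mazur~\cite{maz79} and Gross~\cite{gross} applied to Heegner points (see also~\cite{ren}), and Lemma~\ref{eis} below is well known in that setting. The idea of comparing, in the Eisenstein quotient, the behaviour of a point at $p$ with its reduction at another prime goes back to Mazur~\cite{maz77}; see also Momose~\cite{momose}.
\end{rem}

Let $\TT$ be the commutative ring of endomorphisms of $J$ generated by $w$ and the Hecke operators $T_r$, for primes $r\neq p$. The Eisenstein ideal $\Ical\subset\TT$ is generated by $1+w$ and the $1+r-T_r$. Put $\gamma:=\bigcap_{k\geq1}\Ical^k$.

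\begin{thm}[{Mazur~\cite[Theorem 4]{maz77}}]\label{mazur}
The Eisenstein quotient $\tilde J:=J/\gamma J$ has only finitely many rational points.
\end{thm}

\begin{lem}\label{eis}
Formula \eqref{defdelta} induces a homomorphism on $J(\Q)$ which vanishes on $\Ical\cdot J(\Q)$.
\end{lem}
\begin{proof}
Since $X_0(p)$ has a rational point, every element of $J(\Q)$ is the class of a $\Q$-rational divisor. Let $f\in\Q(X_0(p))^\times$ have divisor $D+ac_\infty+bc_0$. Take $1/j$ and $1/(j\circ w)$ as local parameters at $c_\infty$ and $c_0$, and let $f_\infty,f_0\in\Q^\times$ be the leading coefficients of $f$ there. Those of $u$ are $p^{12}$ and $1$, by its $q$-expansion and \eqref{divu}. Weil reciprocity~\cite[III.4]{seragcf} states that
\[
\prod_P(-1)^{\ord_P(u)\ord_P(f)}\frac{u^{\ord_P(f)}}{f^{\ord_P(u)}}(P)=1.
\]
As $p-1$ is even, this says that $u(D)\,p^{12a}=(f_\infty/f_0)^{p-1}$. Hence $\delta(\dv f)=0$, and $\delta$ is well defined on $J(\Q)$.

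For a prime $r\neq p$, the function $P\mapsto u(T_rP)$ on $X_0(p)$ is $u(r\tau)\prod_{k=0}^{r-1}u((\tau+k)/r)$. Its divisor is supported on the two cusps, and its order at $c_\infty$ is $(r+1)(p-1)$. It is therefore a constant multiple of $u^{r+1}$. Now represent $x\in J(\Q)$ by a rational divisor $D$ supported away from the cusps. Constants cancel because $\deg D=0$, so
\[
u(T_rD)=u(D)^{r+1}\quad\text{and}\quad u(wD)=u(D)^{-1}.
\]
Thus $\delta(\eta x)=0$ for every $x\in J(\Q)$ and each of the given generators $\eta$ of $\Ical$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
The ring $\TT$ is noetherian, so Krull's intersection theorem provides $t\in1+\Ical$ with $t\gamma=0$. The endomorphism $t$ of $J$ then factors through $\tilde J$, and $t\cdot J(\Q)$ is finite by Theorem~\ref{mazur}. If $x\in J(\Q)$ reduces to $0$ modulo $\ell$, then $tx$ is a torsion point which also reduces to $0$. Reduction at an odd prime of good reduction is injective on rational torsion~\cite[Appendix]{katz}, so $tx=0$. By Lemma~\ref{eis}, $\delta(x)=\delta(tx)=0$.
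\end{proof}

\section{The case of a non-integral $j$-invariant}\label{nonint}

\begin{prop}\label{jint}
Under \textup{(H)}, we have $j(E)\in\Z$.
\end{prop}
\begin{proof}
Suppose that a prime $\ell$ divides the denominator of $j(E)$. By Proposition~\ref{local}~(1), $\ell\nmid2p$. Over $\Z[1/p]$, the curve $X_0(p)$ is smooth and proper, and $j:X_0(p)\rightarrow\mathbb{P}^1$ is finite and flat with polar divisor $c_\infty+pc_0$ (see~\cite{dr}). Hence the fibre of $j$ above $j(E)$ has the same reduction modulo $\ell$ as $c_\infty+pc_0$.

The divisor $D:=\sum_{C\in S}(E,C)$ is rational, effective of degree $d$, and contained in this fibre. It therefore has the same reduction as $ac_\infty+(d-a)c_0$ for some $a\in\{0,1\}$. So the point
\[
x:=\cl\bigl(D-ac_\infty-(d-a)c_0\bigr)\in J(\Q)
\]
reduces to $0$ modulo $\ell$. Proposition~\ref{kernel} and Lemma~\ref{val} give
\[
0=\delta(x)=v_p(U)-12a=4-12a\quad\text{in }\Z/(p-1)\Z.
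\]
Thus $p-1$ divides $8$, which is false since $p\geq11$.
\end{proof}

\begin{rem}
The last congruence does hold for $p=5$. At this prime, a subgroup of index $3$ of the normaliser occurs for curves without complex multiplication~\cite{zyw}.
\end{rem}

\section{Runge's method and conclusion of the proof of Theorem \ref{main}}\label{runge}

It remains to prove the following bound.

\begin{prop}\label{bound}
Under \textup{(H)}, if $j(E)\in\Z$, then $|j(E)|<p^4$.
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{soa}, a counterexample would satisfy (H). Its $j$-invariant would be a non-zero integer (Proposition~\ref{jint}) divisible by $p^4$ (Proposition~\ref{local}~(4)), contradicting Proposition~\ref{bound}.
\end{proof}

For $\tau\in\Hcal$, put
\[
Y:=2\pi\operatorname{Im}\tau=-\log|q|,\qquad F(\tau):=\log\bigl(Y^6|\Delta(\tau)|\bigr).
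\]
The function $F$ is invariant under $\SL_2(\Z)$, so we may regard it as a function of the elliptic curve $\CC/(\Z+\tau\Z)$. By the definition of $u$, we have $\log|u(\tau)|=6\log p+F(p\tau)-F(\tau)$. In other words, for every line $C$ of $E[p]$,
\begin{equation}\label{logu}
\log|u(E,C)|=6\log p+F(E/C)-F(E).
\end{equation}

\begin{lem}\label{estimates}
If $\operatorname{Im}\tau\geq\sqrt3/2$, then
\[
|F(\tau)-(6\log Y-Y)|\leq\tfrac18\quad\text{and}\quad|j(\tau)|\leq e^{Y+3}.
\]
Moreover, $F\leq5$ on the whole of $\Hcal$.
\end{lem}
\begin{proof}
Here $|q|\leq e^{-\pi\sqrt3}<1/200$. The first inequality follows from
\[
24\sum_{n\geq1}\bigl|\log|1-q^n|\bigr|\leq\frac{24|q|}{(1-|q|)^2}<\frac18.
\]
Next, $j=E_4^3/\Delta$ with $E_4=1+240\sum\sigma_3(n)q^n$. As $\sigma_3(n)\leq n^4\leq16^{n-1}$, we have $|E_4(\tau)|\leq1+240|q|/(1-16|q|)<5/2$. Hence $|j(\tau)|\leq(5/2)^3e^{Y+1/8}<e^{Y+3}$. Finally, $6\log Y-Y\leq6\log6-6<4.8$. So $F\leq5$ on the standard fundamental domain, and by invariance on $\Hcal$.
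\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
Suppose that $|j(E)|\geq p^4$. Then $j(E)$ is a real number outside $[0,1728]$, so $j(E)=j(\tau)$ for some $\tau$ with $\operatorname{Re}\tau\in\{0,1/2\}$ and $\operatorname{Im}\tau\geq\sqrt3/2$. By Lemma~\ref{estimates}, and since $p\geq11$,
\begin{equation}\label{Ylarge}
Y\geq4\log p-3>6.5,\qquad\text{so that}\qquad 6\log Y>11.
\end{equation}

The lattice $\Z+\tau\Z$ is stable under complex conjugation. Thus $\CC/(\Z+\tau\Z)$ is a real elliptic curve on which $1/p$ is a real point. As $j(E)\neq0,1728$, an isomorphism over $\CC$ from this curve to $E$ commutes with complex conjugation up to sign. The image $C_0$ of $\langle1/p\rangle$ in $E[p]$ is therefore stable under complex conjugation, and $C_0\in S$ by Proposition~\ref{local}~(3).

Now sum \eqref{logu} over $S$. We estimate $F(E/C_0)=F(p\tau)$ and $F(E)=F(\tau)$ by the first inequality of Lemma~\ref{estimates}, and use $F(E/C)\leq5$ for the other $d-1$ lines. Since $p-d=2d-1$, we obtain
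\begin{align*}
\log|U|&\leq6d\log p+\bigl(6\log(pY)-pY+\tfrac18\bigr)+5(d-1)-d\bigl(6\log Y-Y-\tfrac18\bigr)\\
&=6(d+1)\log p-(2d-1)Y-(d-1)(6\log Y-5)+\tfrac{d+1}8\\
&\leq6(d+1)\log p-(2d-1)(4\log p-3)-6(d-1)+\tfrac{d+1}8\\
&=(10-2d)\log p+3+\tfrac{d+1}8,
\end{align*}
where the third line uses \eqref{Ylarge}. The coefficient $\frac18-2\log p$ of $d$ in the last line is negative, and $d\geq4$. Hence
\[
\log|U|\leq2\log p+\tfrac{29}8<4\log p.
\]
But $U$ is a non-zero integer divisible by $p^4$, by Lemmas~\ref{integral} and~\ref{val}. This is a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{local}}\label{app}

The ideas in this appendix are those of Serre~\cite{ser72}, Zywina~\cite{zyw}, Lemos~\cite{lem}, and Furio and Lombardo~\cite{fl}, arranged so as to prove only what we need.

Let $G$ be the image of $\rhob$, and let $\chi=\det\rhob$ be the mod $p$ cyclotomic character. Identify $E[p]$ with $\F_{p^2}$ so that the Cartan subgroup in (H) is $\Cns=\F_{p^2}^\times$, acting by multiplication. Its normaliser $\Nns$ has order $2(p^2-1)$. The elements of $\Nns$ outside $\Cns$ are the maps $\xi\mapsto\alpha\xi^p$, and their squares are scalars. An element of $\Cns$ with an eigenvalue in $\F_p$ is itself a scalar. So any element of $\Nns$ which stabilises a line has scalar square. This gives the following fact.

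\begin{quote}
$(*)$ If a subgroup of $G_\Q$ acts on $E[p]$ as a twist of $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ by a character with values in $\{\pm1\}$, then $\chi^2=1$ on that subgroup.
\end{quote}

\begin{proof}[Proof of (1)]
Over $\Q_\ell$, the curve $E$ is a Tate curve or a quadratic twist of one. By $(*)$, $\chi^2=1$ on a decomposition group at $\ell$. As $\chi$ maps inertia at $p$ onto $\F_p^\times$, we have $\ell\neq p$. Evaluating $\chi^2$ at a Frobenius element gives $\ell^2\equiv1\pmod p$.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), $v_p(j(E))\geq0$. Let $\Delta_E$ be the discriminant of a short Weierstrass equation of $E$ over $\Q$, and let $e$ be the denominator of $v_p(\Delta_E)/12$. Rescaling this equation over $K:=\Q_p(p^{1/e})$ gives a model
\[
y^2=x^3+Ax+B,\qquad A,B\in\Ocal_K,
\]
with good reduction. One of $A$ and $B$ is a unit, so $e$ divides $4$ or $6$.

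If the reduction were ordinary, the inertia group of $K$ would act as $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ by~\cite[\S1.11]{ser72}. Its image under $\chi$ has index dividing $e$ in $\F_p^\times$, so $(*)$ would give $p-1\mid2e$. This is impossible for $p=11$ or $p\geq17$.

The reduction is thus supersingular. Write multiplication by $p$ on the formal group as $[p](z)=\sum_{i\geq1}a_iz^i\in\Ocal_K[[z]]$. Then $a_1=p$, the first unit coefficient is $a_{p^2}$, and $p\mid a_i$ whenever $p\nmid i$ \cite[IV.4.4 and V.3.1]{sil}. The zeros of $[p](z)$ in the open unit disc are the $z(P)$ with $P\in E[p]$. They lie in $K(E[p])$, which is tamely ramified over $\Q_p$ because $p$ divides neither $e$ nor the order of $\Nns$.

Suppose that the Newton polygon of $[p](z)$ has a vertex strictly between $(1,1)$ and $(p^2,0)$, and let $(i,v_p(a_i))$ be the last such vertex. Then $0<v_p(a_i)<1$, so $p\mid i$ and $v_p(a_i)=k/e$ with $0<k<e<p$. The last segment yields a zero of valuation $k/(e(p^2-i))$. This fraction has $p$ in its denominator, which contradicts tameness. The polygon is therefore the segment from $(1,1)$ to $(p^2,0)$. This proves (2), and also shows that
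\begin{equation}\label{hasse}
v_p(a_p)\geq\frac p{p+1}>\frac23.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (3)]
The image $\kappa\in G$ of complex conjugation has order $2$ and determinant $-1$, so $\kappa\notin\Cns$. Hence $G=H\cup\kappa H$, where $H:=G\cap\Cns$. By (H), we have $H\neq\Cns$.

Let $I_p$ be the inertia group of $\Q_p$. By tameness, $\rhob(I_p)$ is cyclic, say of order $m$, and the ramification index of $K(E[p])/\Q_p$ is $\operatorname{lcm}(e,m)$. By (2), this index is divisible by $p^2-1$. Since $e\mid12$ and $8\mid p^2-1$, it follows that $(p^2-1)/3$ divides $m$, and that $p^2-1$ divides $m$ unless $3\mid e$. Elements of $\Nns$ outside $\Cns$ have order at most $2(p-1)<(p^2-1)/3$, so $\rhob(I_p)\subseteq H$. As $H\neq\Cns$, we conclude that
\begin{equation}\label{cubes}
\rhob(I_p)=H=\{\alpha^3:\alpha\in\F_{p^2}^\times\}\qquad\text{and}\qquad3\mid e.
\end{equation}

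Taking determinants, we see that every element of $\chi(I_p)=\F_p^\times$ is a cube in $\F_p^\times$. Hence $p\equiv2\pmod3$ and $\F_p^\times\subseteq H$. Each of the three cosets of $H$ in $\F_{p^2}^\times$ thus consists of the non-zero points of $d=(p+1)/3$ lines. As $p\equiv-1\pmod 3$, the map $\kappa:\xi\mapsto\alpha\xi^p$ acts on $\F_{p^2}^\times/H\cong\Z/3\Z$ as $i\mapsto i_0-i$ for some $i_0$. It therefore fixes exactly one coset. Let $S$ be the set of lines in that coset. Then $S$ is stable under $G=H\cup\kappa H$ and contains every line stable under $\kappa$.
\end{proof}

\begin{proof}[Proof of (4)]
By \eqref{cubes}, $3\nmid v_p(\Delta_E)$. Since $j(E)\Delta_E$ is a non-zero cube in $\Q$, the non-negative integer $v_p(j(E))=3v_p(A)$ is not divisible by $3$. In particular, $v_p(A)>0$ and $B$ is a unit.

Modulo $p$, the coefficient $a_p$ is the Hasse invariant, which is also given by the coefficient $h$ of $x^{p-1}$ in $(x^3+Ax+B)^{(p-1)/2}$ \cite[\S12.4]{km}. As $p\equiv2\pmod3$, the exponent of $A$ in every monomial of $h$ is congruent to $1$ modulo $3$. The monomial with exponent $1$ is $AB^{(p-5)/6}$, and its multinomial coefficient is prime to $p$. Hence $v_p(h)=v_p(A)$. Since $h\equiv a_p\pmod p$, inequality \eqref{hasse} gives $v_p(A)>2/3$. So $v_p(j(E))$ is an integer greater than $2$ and not divisible by $3$, and is therefore at least $4$.
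\end{proof}

\end{document}
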